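\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

{\theoremstyle{definition}\newtheorem{definition}{Definition}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Distinct fundamental groups via rigid subfactors and subrelations}
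\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Keersmaekers and Speelman exhibited a group measure space II$_1$ factor with trivial fundamental group, in which a second Cartan subalgebra defines an equivalence relation with fundamental group $\{p^{kn} \mid k \in \Z\}$. We give a short proof of their theorem. Using property (T), we reduce both computations to the classical fact that the orbit equivalence relation of a free ergodic action of $\SL_n(\Z)$ has trivial fundamental group.
\end{abstract}

\section{Introduction and statement of the main result}

The fundamental group $\cF(M)$ of a II$_1$ factor $M$ records which amplifications of $M$ are isomorphic to $M$. It goes back to Murray and von Neumann \cite{MvN43}, who found that it is all of $\R^*_+$ in the hyperfinite case. The first restriction came from property (T): Connes \cite{C80} proved that the factor of an icc Kazhdan group has countable fundamental group. Popa obtained the first factor with trivial fundamental group in \cite{Po02} and realized every countable subgroup of $\R^*_+$ in \cite{Po03}. Among property (T) factors, both trivial and non-trivial fundamental groups are now known to occur \cite{CDHK20,Su26}.

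The analogous invariant $\cF(\cR)$ of a II$_1$ equivalence relation was computed earlier. Gefter and Golodets \cite{GG88} deduced from Zimmer's superrigidity theorem that it is trivial for actions of lattices in simple Lie groups of higher rank.

A Cartan subalgebra of $M$ is described by an equivalence relation $\cR$ together with a $2$-cocycle \cite{FM77}. If the cocycle is trivial, then $\cF(\cR) \subset \cF(M)$. Keersmaekers and Speelman \cite{KS12} showed that this inclusion can fail in general, even when $M$ is a group measure space factor.

Their proof, which is the only one we are aware of, has two independent halves. To compute $\cF(M)$, they apply Ioana's theorem on normalizers in amalgamated free products \cite{Io12}, and then Popa's cocycle superrigidity theorem \cite{Po05} to turn a stable orbit equivalence into a conjugacy. They conclude with a new superrigidity theorem for generalized $1$-cocycles. To compute $\cF(\cR)$, they establish cocycle superrigidity for a locally compact group acting on an infinite measure space, building on \cite{PV08}, and then analyze its open normal subgroups.

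Our proof follows the property (T) part of the example instead, and bypasses all of these steps. Every stable automorphism of $M$ preserves, up to unitary conjugacy, the pair $\cL(\Z^n) \subset \cL(\Z^n \rtimes \SL_n(\Z))$. The relation $\cR$ contains a chain $\cT_0 \subset \cT_1 \subset \cdots$ of property (T) subrelations with successive indices $p^n$, and every stable automorphism of $\cR$ carries one member of the chain onto another. In both cases the theorem of Gefter and Golodets then determines the scaling. Besides that theorem and Popa's intertwining technique, we use only the standard results that locate property (T) in Bernoulli crossed products, amalgams and tree actions. They are stated in Section \ref{sec.prelim} and all predate \cite{KS12}.

The plan of locating a rigid subalgebra and then passing to an equivalence relation comes from \cite{Po02,Po03,IPP05}. Lemma \ref{lem.cosets} is a version of \cite[Theorem 3.1]{Po03}, and the comultiplication in Lemma \ref{lem.locate} is used as in \cite{PV09,IPV10}. In Section \ref{sec.relation} we play property (T) against an increasing union, as in \cite{Io08}, and use weak mixing as in \cite{Po05}. The second Cartan subalgebra and the self-similarity of its equivalence relation are taken from \cite{KS12}; see also \cite[\S 7]{OP08}.

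\subsection*{Statement of the main result}

The example of \cite{KS12} is the following.

\begin{notation}\label{notation}
Fix a prime $p$, an even integer $n \geq 6$ and a countably infinite group $\Lambda$. Write $S = \SL_n(\Z)$, let $\Sigma \cong \SL_2(\Z)^{n/2}$ be its block diagonal subgroup, and put
$$\Gamma = S *_\Sigma (\Sigma \times \Lambda) \; .$$
Through the retraction $\Gamma \to S$ that kills $\Lambda$, the group $\Gamma$ acts on $K = \Z_p^n$ and on its dense subgroup $Z = \Z^n$. It acts on $X = K^\Gamma$ by the shift $(g \cdot x)_h = x_{hg}$, and the embedding $i : K \to X$, $i(k) = (h \cdot k)_{h \in \Gamma}$, is equivariant. Let $G = Z \rtimes \Gamma$ act on $X$, with its Haar measure, by $(z,g) \cdot x = i(z) + g \cdot x$. Finally put
$$M = \rL^\infty(X) \rtimes G \qquad\text{and}\qquad Y = X / i(K) \; .$$
\end{notation}

\begin{theorem}[Keersmaekers--Speelman]\label{thm.main}
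The algebras $A_1 = \rL^\infty(X)$ and $A_2 = \rL^\infty(Y) \ovt \cL(Z)$ are Cartan subalgebras of the II$_1$ factor $M$, and no automorphism of $M$ maps one onto the other. Their equivalence relations $\cR_1$ and $\cR_2$ satisfy
\begin{enumerate}
\item $\cF(M) = \cF(\cR_1) = \{1\}$,
\item $\cF(\cR_2) = \{p^{kn} \mid k \in \Z\}$.
\end{enumerate}
\end{theorem}

We prove the two formulas in Theorems \ref{thm.triv} and \ref{thm.nontriv}, and the Cartan property of $A_2$ in Theorem \ref{thm.cartan}. The formulas give $\cR_1 \not\cong \cR_2$, so that $A_1$ and $A_2$ are not conjugate.

\section{Preliminaries}\label{sec.prelim}

\subsection{Intertwining subalgebras}\label{sec.intertwine}

All von Neumann algebras are tracial with separable predual. Let $P \subset eNe$ and $B \subset N$ be von Neumann subalgebras. By \cite[Theorem 2.1 and Corollary 2.3]{Po03}, the following conditions are equivalent. We write $P \prec_N B$ when they hold.
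\begin{itemize}
\item There are projections $f \in P$ and $r \in B$, a normal unital $*$-homomorphism $\theta : fPf \to rBr$ and a non-zero partial isometry $v \in fNr$ with $xv = v\theta(x)$ for all $x \in fPf$.
\item No sequence of unitaries $w_k \in P$ satisfies $\|E_B(a w_k b)\|_2 \to 0$ for all $a,b \in N$.
\end{itemize}
Here $vv^*$ commutes with $fPf$ and $v^*v$ commutes with $\theta(fPf)$. We may cut $r$ down to the support of $E_B(v^*v)$. Then $vv_1 \neq 0$ for every non-zero $v_1 \in rB$, so that intertwiners can be composed (cf.\ \cite[Remark 3.8]{Va07}): for every von Neumann subalgebra $B_1 \subset B$,
\begin{equation}\label{eq.compose}
\theta(fPf) \prec_B B_1 \quad\Longrightarrow\quad P \prec_N B_1 \; .
\end{equation}

We also use Popa's conjugacy criterion \cite[Theorem A.1]{Po02}. If $A$ is a Cartan subalgebra of a II$_1$ factor $N$, if $e \in A$ is a projection, and if $P$ is a Cartan subalgebra of $eNe$ with $P \prec_N A$, then $P$ and $Ae$ are unitarily conjugate in $eNe$.

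\subsection{Subfactors with property (T)}

By a \emph{Kazhdan subfactor} of $N$ we mean a II$_1$ factor $P \subset eNe$ with property (T) \cite{CJ85}, whose unit $e$ may differ from $1$. It is \emph{irreducible} if $P' \cap eNe = \C e$. Both properties pass to the corners $fPf$. In particular, if $P \prec_N B$, then $\theta(fPf)$ is a Kazhdan subfactor of $B$. Trace preserving unital completely positive maps on $N$ that tend to the identity pointwise in $\|\cdot\|_2$ do so uniformly on the unit ball of $P$ \cite[\S 4]{Po02}.

\begin{theorem}\label{thm.tools}
Let $P$ be a Kazhdan subfactor of $N$.
\begin{enumerate}
\item[(a)] Suppose that $N = B \ovt (\rL^\infty(X_0^C) \rtimes C)$, where $C \actson X_0^C$ is a Bernoulli action of a countably infinite group. Then $P \prec_N B \ovt \rL^\infty(X_0^C)$ or $P \prec_N B \ovt \cL(C)$.
\item[(b)] If $N = B_1 *_B B_2$, then $P \prec_N B_1$ or $P \prec_N B_2$.
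\item[(c)] If $N = B \rtimes C$ for a trace preserving action of a group $C$ with the Haagerup property, then $P \prec_N B$. In particular, $B$ is not abelian.
\end{enumerate}
\end{theorem}

Part (a) is Popa's \cite[Theorem 4.1]{Po03}, in the form provided by \cite[Theorem 4.2]{IPV10}. Part (b) is \cite[Theorem 4.3]{IPP05}; see also \cite[\S 5]{PV09}. Part (c) is the following argument from \cite{CJ85,Po02}. There is a positive definite $\varphi \in c_0(C)$ whose multiplier satisfies $\|m_\varphi(w)\|_2 \geq \|e\|_2/2$ for all unitaries $w \in P$. If $P \not\prec_N B$, there are unitaries $w_k \in P$ all of whose Fourier coefficients tend to $0$ in $\|\cdot\|_2$. Then $\|m_\varphi(w_k)\|_2 \to 0$, a contradiction.

\subsection{Stable orbit equivalences}

We neglect null sets. Let $\cR$ and $\cS$ be II$_1$ equivalence relations on a standard probability space $\Omega$. For a map $\Delta : \Omega \to \Omega$, put $\Delta^{-1}(\cS) = \{(x,x') \mid (\Delta(x),\Delta(x')) \in \cS\}$. We call $\Delta$ a \emph{stable orbit equivalence} from $\cR$ to $\cS$ if $\Delta^{-1}(\cS) = \cR$ and if $\Omega$ is a countable union of sets on each of which $\Delta$ is a non-singular isomorphism onto its image. By ergodicity, $\Delta$ scales the measure on all of these sets by the same constant $c(\Delta)$.

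A measurable map $\Delta'$ is \emph{similar} to $\Delta$ if $(\Delta(x),\Delta'(x)) \in \cS$ for a.e.\ $x$. It is then a stable orbit equivalence with the same constant. The constant is multiplicative, and every stable orbit equivalence has an inverse up to similarity. The group $\cF(\cR)$ consists of the constants of the stable orbit equivalences from $\cR$ to itself. We refer to \cite{Fu99} for these notions.

\begin{theorem}[{\cite[Supplement]{GG88}}]\label{thm.GG}
For $n \geq 3$, the orbit equivalence relation of an essentially free ergodic probability measure preserving action of $\SL_n(\Z)$ has trivial fundamental group.
\end{theorem}

The center plays no role here. For even $n$, restricting the relation to a fundamental domain of $\{\pm 1\}$ leaves its fundamental group unchanged and gives the relation of a free action of $\operatorname{PSL}_n(\Z)$.

\begin{theorem}[{\cite[Theorem 1.1]{AS90}}]\label{thm.AS}
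Let a countable group $C$ act on a countable tree without inversions. Every $C$-valued cocycle of an ergodic probability measure preserving action of a countable property (T) group is cohomologous to a cocycle with values in a vertex stabilizer.
\end{theorem}

If $C$ is an increasing union of subgroups $C_k$, then $\bigsqcup_k C/C_k$ is a tree with edges joining $hC_k$ to $hC_{k+1}$. So such a cocycle is cohomologous to one with values in some $C_k$.

\subsection{The Fourier basis of $M$}\label{sec.basis}

We start with three elementary facts about Notation \ref{notation}.
\begin{enumerate}
\item[(F1)] A non-trivial character $\chi \in \widehat{X} = \bigoplus_\Gamma \widehat{K}$ has a finite stabilizer in $\Gamma$. Indeed, the stabilizer preserves the finite non-empty support of $\chi$.
\item[(F2)] For $g \in \Gamma \setminus S$, the group $S \cap gSg^{-1}$ lies in an $S$-conjugate of $\Sigma$. Indeed, it fixes the path from $S$ to $gS$ in the Bass--Serre tree. In particular, $S$ fixes only the trivial coset in $\Gamma/S$.
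\item[(F3)] The action $\Gamma \actson Y$ is essentially free. Indeed, let $g \neq 1$ and $h \notin \{1,g\}$. If $g \cdot x - x \in i(K)$, then $x_h = x_{hg} - h \cdot (x_g - x_1)$. This expresses $x_h$ through other coordinates, so it happens only on a null set.
\end{enumerate}
By (F3), the action $G \actson X$ is essentially free. It is ergodic because the shift is. So $M$ is a II$_1$ factor with Cartan subalgebra $A_1$, and $\cR_1 = \cR(G \actson X)$.

Form the countable group
$$\cG = (\widehat{X} \times Z) \rtimes \Gamma = \widehat{X} \rtimes G \; .$$
For $s = \chi g$ with $\chi \in \widehat{X}$ and $g \in G$, put $u_s = \chi u_g \in M$. These unitaries form an orthonormal basis of $\rL^2(M)$. We have
\begin{equation}\label{eq.commute}
\chi \, u_z \, \chi^* = \chi(i(z)) \, u_z \qquad (\chi \in \widehat{X},\ z \in Z) \; ,
\end{equation}
and hence $u_s u_t \in \T u_{st}$ for all $s,t \in \cG$. For a subgroup $C < \cG$, we write $\cL(C)$ for the von Neumann algebra generated by the $u_s$, $s \in C$. If $C < G$, this is the usual group von Neumann algebra. The expectation onto $\cL(C)$ restricts Fourier series to $C$.

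We set
$$H = Z \rtimes S \; , \qquad Q = \cL(H) \; , \qquad A = \cL(Z) = \rL^\infty(\T^n) \; .$$
The group $H$ is icc and has property (T), so $Q$ is a Kazhdan subfactor of $M$. The algebra $A$ is a Cartan subalgebra of $Q = \rL^\infty(\T^n) \rtimes S$. Since $Z$ is normal in $\cG$, every $u_s$ normalizes $A$.

\section{The factor $M$ has trivial fundamental group}

\begin{theorem}\label{thm.triv}
In the setting of Notation \ref{notation}, $\cF(M) = \cF(\cR_1) = \{1\}$.
\end{theorem}

The proof rests on two lemmas. The first controls intertwiners between subalgebras of $Q$. The second shows that $Q$ absorbs all irreducible Kazhdan subfactors of $M$.

\begin{lemma}\label{lem.cosets}
Let $P \subset eQe$ be a von Neumann subalgebra and $\theta : P \to Q$ a $*$-homomorphism. Suppose that $x \in eM$ satisfies $wx = x\theta(w)$ for all $w \in P$.
\begin{enumerate}
\item If $P$ is a Kazhdan subfactor, then $x \in Q$. In particular, $Q' \cap M = \C 1$.
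\item If $x \notin \cL(G)$, then $P \prec_Q A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s \in \cG$, write $H \cap sHs^{-1} = Z \rtimes \Sigma_s$ with $\Sigma_s < S$, and put $Q_s = A \rtimes \Sigma_s$. We claim that $P \prec_Q Q_s$ whenever the Fourier coefficient of $x$ at $s$ is non-zero.

Suppose that $P \not\prec_Q Q_s$, and take unitaries $w_k \in P$ that witness this. For $a,b,c,d \in H$,
$$|\langle w_k \, u_a u_s u_b \,,\, u_c u_s u_d \, \theta(w_k) \rangle| \leq \|E_Q(u_s^* \, u_c^* w_k u_a \, u_s)\|_2 = \|E_{Q_s}(u_c^* w_k u_a)\|_2 \to 0 \; .$$
By linearity and density, $\langle w_k \xi, \xi \theta(w_k) \rangle \to 0$ for every $\xi$ in the $Q$-bimodule $\ell^2(HsH) \subset \rL^2(M)$. The orthogonal projection $\xi$ of $x$ onto this bimodule satisfies $e\xi = \xi$ and $w_k \xi = \xi \theta(w_k)$. Hence $\|\xi\|_2^2 = \langle w_k \xi, \xi\theta(w_k) \rangle \to 0$. So $\xi = 0$, which proves the claim.

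If $s \notin G$, then $s = \chi g$ with $\chi \neq 1$ and $g \in G$. The group $\Sigma_s \subset G \cap \chi G \chi^{-1}$ fixes $\chi$, so it is finite by (F1). In that case $P \prec_Q Q_s$ implies $P \prec_Q A$, which proves 2.

If $s \in G \setminus H$, then $\Sigma_s$ is conjugate into $\Sigma$ by (F2), and $\Sigma$ is a product of virtually free groups. So $\Sigma_s$ has the Haagerup property for every $s \notin H$. By Theorem \ref{thm.tools}(c), $Q_s$ then has no Kazhdan subfactor. This proves 1.
\end{proof}

\begin{lemma}\label{lem.locate}
If $P \subset eMe$ is an irreducible Kazhdan subfactor, then $u^* P u \subset Q$ for some unitary $u \in M$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} $P \prec_M \cL(G)$.

Let $\rho : \cG \to \cG/Z = \widehat{X} \rtimes \Gamma$ be the quotient map. The group von Neumann algebra $N$ of $\cG/Z$, with canonical unitaries $\lambda_t$, is the Bernoulli crossed product $\rL^\infty(X) \rtimes \Gamma$. The formula $\pi(u_s) = u_s \ot \lambda_{\rho(s)}$ defines a trace preserving embedding $\pi : M \to M \ovt N$.

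Let $C$ be a subgroup of $\cG/Z$. Expanding $w \in M$ in its Fourier series gives
$$\bigl\|E_{M \ovt \cL(C)}\bigl((1 \ot \lambda_{\rho(s)}) \, \pi(w) \, (1 \ot \lambda_{\rho(t)})\bigr)\bigr\|_2 = \bigl\|E_{\cL(\rho^{-1}(C))}(u_s w u_t)\bigr\|_2 \qquad (s,t \in \cG) \; .$$
The expectation on the left is $M \ot 1$-bimodular and $\rho$ is onto. So if unitaries $w_k$ witness that $P \not\prec_M \cL(\rho^{-1}(C))$, then the $\pi(w_k)$ witness that $\pi(P) \not\prec M \ovt \cL(C)$.

By Theorem \ref{thm.tools}(a), we have $\pi(P) \prec M \ovt \cL(C)$ for $C = \widehat{X}$ or for $C = \Gamma$. Hence $P \prec_M \rL^\infty(X) \rtimes Z$ or $P \prec_M \cL(G)$. Theorem \ref{thm.tools}(c) excludes the first possibility.

\textbf{Step 2:} $P \prec_M Q$.

We have $G = H *_{Z \rtimes \Sigma} G_2$ with $G_2 = (Z \times \Lambda) \rtimes \Sigma$. By Step 1, Theorem \ref{thm.tools}(b) and \eqref{eq.compose}, either $P \prec_M Q$ or $P \prec_M \cL(G_2)$. In the second case, Theorem \ref{thm.tools}(c) and \eqref{eq.compose} give $P \prec_M \cL(Z \times \Lambda)$. Take corresponding $f$, $\theta$ and $v$ as in Section \ref{sec.intertwine}.

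Since $A$ is central in $\cL(Z \times \Lambda)$, we have $vAv^* \subset (fPf)' \cap fMf = \C f$. If $a \in A$ is a projection with $\tau(a) < \tau(f)$, then the support of $vav^*$ has trace less than $\tau(f)$, so $vav^* = 0$. As $A$ is diffuse, $1$ is a finite sum of such projections. Thus $vv^* = 0$, which rules out the second case.

\textbf{Step 3:} construction of $u$.

Now take $f$, $\theta$ and $v$ for $P \prec_M Q$. Irreducibility gives $vv^* = f$. The projection $v^*v$ commutes with the Kazhdan subfactor $\theta(fPf)$ of $Q$, so $v^*v \in Q$ by Lemma \ref{lem.cosets}. Therefore $v^*Pv = \theta(fPf)v^*v \subset Q$.

Shrinking $f$ and $v$, we may assume that $\tau(f) = \tau(e)/m$ for an integer $m$. Since $P$ and $Q$ are II$_1$ factors, there are partial isometries $x_1,\ldots,x_m \in P$ and $y_1,\ldots,y_m \in Q$ such that $x_j^*x_j = f$, $\sum_j x_jx_j^* = e$, $y_j^*y_j = v^*v$, and the $y_jy_j^*$ are mutually orthogonal. Any unitary $u$ extending the partial isometry $\sum_j x_j v y_j^*$ satisfies $u^*Pu \subset Q$.
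\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.triv}]
Since $\cF(\cR_1) \subset \cF(M)$, it suffices to take an isomorphism $\alpha : M \to eMe$ and to show that $e = 1$. The subfactor $\alpha(Q) \subset eMe$ is Kazhdan and irreducible. By Lemma \ref{lem.locate}, after a unitary conjugacy we have $e \in Q$ and $\alpha(Q) \subset eQe$. Conjugating once more, inside $Q$, we arrange that $e \in A$.

The Kazhdan subfactor $P = \alpha^{-1}(eQe)$ contains $Q$, so it is irreducible. Lemma \ref{lem.locate} gives a unitary $u$ with $u^*Pu \subset Q$. In particular $u^*Qu \subset Q$, so $u \in Q$ by Lemma \ref{lem.cosets}. Thus $P = Q$, that is, $\alpha(Q) = eQe$.

If $\chi$ is a non-trivial character of $Y$, then $e\chi = \chi e$ is a non-zero element of $eMe$ orthogonal to $\cL(G)$. Since the elements $\alpha(u_s)$ generate $eMe$, one of them lies outside $\cL(G)$. It normalizes $\alpha(A)$, so the second part of Lemma \ref{lem.cosets} gives $\alpha(A) \prec_Q A$.

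By Popa's criterion, the Cartan subalgebras $\alpha(A)$ and $Ae$ of $eQe$ are unitarily conjugate. So the inclusions $A \subset Q$ and $Ae \subset eQe$ are isomorphic. Hence $\tau(e) \in \cF(\cR(S \actson \T^n))$, and $\tau(e) = 1$ by Theorem \ref{thm.GG}.
\end{proof}

\section{The algebra $A_2$ is a Cartan subalgebra of $M$}

Restricting characters from $K$ to $Z$ identifies $\widehat{K}$ with the subgroup $D = \Z[\frac1p]^n/\Z^n$ of $\widehat{Z} = \T^n = \R^n/\Z^n$. Put $\Omega = \T^n \times Y$. Let $D \rtimes \Gamma$ act on $\Omega$, with $D$ translating the first coordinate and $\Gamma$ acting diagonally by group automorphisms.

\begin{theorem}\label{thm.cartan}
The action $D \rtimes \Gamma \actson \Omega$ is essentially free. The algebra $A_2 = \rL^\infty(\Omega)$ is a Cartan subalgebra of $M$, and $\cR_2 = \cR(D \rtimes \Gamma \actson \Omega)$.
\end{theorem}

\begin{proof}
Freeness follows from (F3), because non-zero translations have no fixed points.

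We have $\widehat{Y} = \{\chi \in \widehat{X} \mid \chi \circ i = 1\}$. By \eqref{eq.commute}, $A_2 = \cL(\widehat{Y} \times Z)$ is abelian and equals $\rL^\infty(\Omega)$. The subgroup $\widehat{Y} \times Z$ is normal in $\cG$, with quotient $\widehat{K} \rtimes \Gamma$. So all the $u_s$ normalize $A_2$. By \eqref{eq.commute} again, they implement the above action of $D \rtimes \Gamma$, with $\chi$ acting as the translation by $-(\chi \circ i)$.

Choose one representative $s$ in each coset of $\widehat{Y} \times Z$, and expand $x \in M$ as $\sum_s a_s u_s$ with $a_s \in A_2$. If $x$ commutes with $A_2$, then $a_s$ is supported on the fixed points of $s$ in $\Omega$. By freeness, $x \in A_2$. So $A_2$ is a Cartan subalgebra. As the normalizing unitaries $u_s$ generate $M$, the transformations that they implement generate $\cR_2$.
\end{proof}

\section{The fundamental group of $\cR_2$ is generated by $p^n$}\label{sec.relation}

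For $k \geq 0$, put
$$D_k = p^{-k}\Z^n/\Z^n \; , \qquad S_k = D_k \rtimes S \; , \qquad \cT_k = \cR(S_k \actson \Omega) \; .$$
The map $m_k(t,y) = (p^k t,y)$ is a $\Gamma$-equivariant endomorphism of $\Omega$ with kernel $D_k$, and $m_k^{-1}(D) = D$. Therefore
\begin{equation}\label{eq.mk}
m_k^{-1}(\cR_2) = \cR_2 \; , \qquad m_k^{-1}(\cT_0) = \cT_k \; , \qquad c(m_k) = p^{kn} \; .
\end{equation}

\begin{lemma}\label{lem.elementary}
\begin{enumerate}
\item The action $S \actson \Omega$ is weakly mixing. Every $S$-equivariant measurable map from $\Omega$ to a countable $S$-set is a.e.\ equal to a fixed point.
\item Every finite $S$-invariant subgroup of $D$ is one of the $D_j$.
\item The only $S$-fixed point of $(D \rtimes \Gamma)/S_l$ is the trivial coset.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), all non-trivial elements of $\widehat{\Omega} = Z \times \widehat{Y}$ have infinite $S$-orbits. This gives weak mixing. For a map $\psi$ as in 1, the set $\{(x,x') \mid \psi(x) = \psi(x')\}$ is invariant and non-negligible, hence conull.

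Let $d \in D$ and $a \neq b$. For a suitable elementary matrix $g$, the vector $g \cdot d - d$ has the entry $d_b$ in position $a$ and zeros elsewhere. So $S$ fixes no non-zero element of $D$. Applying this twice, we also see that an invariant subgroup of $D$ has the form $E_0^n$ with $E_0 < \Z[\frac1p]/\Z$. This proves 2.

By (F2), an $S$-fixed point of $(D \rtimes \Gamma)/S_l$ lies in $(D \rtimes S)/S_l$. This $S$-set is $D/D_l \cong D$, which proves 3.
\end{proof}

\begin{theorem}\label{thm.nontriv}
We have $\cF(\cR_2) = \{p^{kn} \mid k \in \Z\}$.
\end{theorem}

\begin{proof}
By \eqref{eq.mk}, $p^n \in \cF(\cR_2)$. Conversely, let $\Delta$ be a stable orbit equivalence from $\cR_2$ to itself.

\textbf{Step 1:} after replacing $\Delta$ by a similar map, $\cT_0 \subset \Delta^{-1}(\cT_k)$ for some $k$.

Define a cocycle $\omega : S \times \Omega \to D \rtimes \Gamma$ by $\Delta(g \cdot x) = \omega(g,x) \cdot \Delta(x)$. Passing to a cohomologous cocycle amounts to passing to a similar map. Apply Theorem \ref{thm.AS} first to the Bass--Serre tree of $\Gamma$ and then to the increasing union $D = \bigcup_k D_k$. We may then assume that $\omega$ takes its values in $S_k$ or in $D_k \rtimes (\Sigma \times \Lambda)$. In the first case we are done.

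In the second case, apply Theorem \ref{thm.AS} in turn to the trees of the $n/2$ factors $\SL_2(\Z) \cong \Z/4 *_{\Z/2} \Z/6$ of $\Sigma$. Now $\omega$ takes its values in $D_k \rtimes (F \times \Lambda)$ with $F < \Sigma$ finite. This group acts on $\T^n$ through the finite group $D_k \rtimes F$. So the $(D_k \rtimes F)$-orbit of the first coordinate of $\Delta(x)$ is an $S$-invariant function of $x$. By ergodicity it is constant. Then $\Delta$ maps $\Omega$ into a null set, which is impossible.

\medskip

Replacing $\Delta$ by $m_k \circ \Delta$ changes $c(\Delta)$ by a power of $p^n$. So from now on we assume that $\cT := \Delta^{-1}(\cT_0)$ contains $\cT_0$.

\textbf{Step 2:} $\cT \subset \cT_l$ for some $l$.

By Step 1, $\Delta$ has an inverse $\Delta'$ up to similarity such that $\cT_0 \subset (\Delta')^{-1}(\cT_l)$ for some $l$. The map $\Theta = \Delta' \circ \Delta$ satisfies $\cT_0 \subset \cT \subset \Theta^{-1}(\cT_l)$. It has the form $\Theta(x) = \varphi(x) \cdot x$ with $\varphi : \Omega \to D \rtimes \Gamma$ measurable.

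For $g \in S$, we have $\Theta(g \cdot x) \in S_l \cdot \Theta(x)$. By freeness, $\varphi(g \cdot x) g \in S_l \, \varphi(x)$. This says that $x \mapsto \varphi(x)^{-1} S_l$ is an $S$-equivariant map to $(D \rtimes \Gamma)/S_l$. By Lemma \ref{lem.elementary}, $\varphi(x) \in S_l$ for a.e.\ $x$. Hence $\cT \subset \Theta^{-1}(\cT_l) = \cT_l$.

\textbf{Step 3:} $c(\Delta) = p^{jn}$ for some $j$.

Put $E(x) = \{d \in D_l \mid (x, d \cdot x) \in \cT\}$. Since $\cT_0 \subset \cT$, we have $E(g \cdot x) = g \cdot E(x)$ for $g \in S$. By Lemma \ref{lem.elementary}, $E(x)$ is a.e.\ equal to a single $S$-invariant set $E$. Transitivity of $\cT$ makes the finite set $E$ a subgroup, so $E = D_j$ for some $j$. Together with $\cT_0 \subset \cT \subset \cT_l$, this gives $\cT = \cT_j$.

Thus $\Delta$ and $m_j$ are both stable orbit equivalences from $\cT_j$ to $\cT_0$. So $c(\Delta)/c(m_j)$ belongs to $\cF(\cT_0)$, which is trivial by Theorem \ref{thm.GG}.
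\end{proof}

This completes the proof of Theorem \ref{thm.main}.

\begin{remark}
The element $-1 \in \Sigma$ is central in $\Gamma$. So $\Gamma$ is not icc, although the argument in \cite{KS12} treats it as such. The proof above does not need this property. It also applies without change to $n = 4$.

The amalgam is not essential either. Omitting the arguments that involve $\Sigma$ and $\Lambda$ proves Theorem \ref{thm.main} with $\Gamma = \SL_n(\Z)$, for every $n \geq 3$.
\end{remark}

\end{document}
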